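\documentclass[10pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}
\usepackage[headings]{fullpage}

\newtheorem{prop}{Proposition}[subsection]
\newtheorem*{theo*}{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{defi}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[prop]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\bar}[1]{\overline{#1}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Fil}{\operatorname{Fil}}
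\newcommand{\unr}{\operatorname{unr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\BdR}{B_{\mathrm{dR}}^+}
\newcommand{\matr}[4]{\begin{pmatrix}#1 & #2 \\ #3 & #4\end{pmatrix}}
\newcommand{\smatr}[4]{\left(\begin{smallmatrix}#1 & #2 \\ #3 & #4\end{smallmatrix}\right)}

\title[Reductions in simple supercuspidal type]{The reduction modulo $p$ of
$2$-dimensional representations of $\Gal(\bar\Q_p/\Q_p)$ of simple
supercuspidal type, in all weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p\geq 5$. We give a formula for the semi-simplified reduction modulo
$p$ of every $2$-dimensional de Rham representation of
$\Gal(\bar\Q_p/\Q_p)$ with distinct Hodge-Tate weights whose Weil-Deligne
representation is irreducible of conductor $p^3$. There is no bound on the
weights and no condition on the Hodge filtration. For weights $0$ and $h$,
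the reduction is determined by a rational function of degree $h$ of the
filtration.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and notation}

A de Rham representation $V$ of $\Gal(\bar\Q_p/\Q_p)$ of dimension $2$ is
determined by its Weil-Deligne representation and its Hodge filtration. It
is an old problem to read off from these data the semi-simplification
$\bar V^{ss}$ of its reduction modulo $p$. Most of the work on it concerns
crystalline and semi-stable representations, under a restriction on the
weights (\cite{BM02,Br03}) or on the slope
(\cite{BLZ04,BG09,BL22,BGV26,GM26}).

Much less is known when the Weil-Deligne representation is irreducible,
that is, in the supercuspidal case. For weights $0$ and $1$, Savitt
\cite{Sav05} computed the reductions for tame types, and some wild types
for $p=3$ are studied in \cite{BCDT01}. For general types and weights, the
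Breuil-M\'ezard conjecture (\cite{BM02,Kis09,Pas15}) tells us which
reductions occur. The filtrations giving a fixed reduction form an open
subset of $\PP^1$ (\cite{Roz20,CDN23}), and under some hypotheses
\cite{Roz20} bounds the number of disks needed to describe it. These
results do not locate the disks. To our knowledge, no formula has been
published for any wildly ramified supercuspidal type when $p\geq5$.

We solve the problem in all weights for the simple supercuspidal types,
which are those of conductor $p^3$. They occur for instance in the Galois
representations of newforms of level $\Gamma_0(p^3)$. We do not treat
larger conductors, nor $p=2,3$.

Let $n=(p-1)/2$, and \emph{normalize the valuation $v$ by $v(p)=p-1$}. Fix
$\pi$ with $\pi^{p-1}=-p$, a square root $\varpi$ of a uniformizer $u$ of
$\Q_p$, and $a\in\{0,1\}$. In Section \ref{reps} we attach to these choices
representations $V_{h,L}$ with Hodge-Tate weights $0$ and $h\geq1$, where
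$L\in\PP^1$ is the Hodge filtration. Up to twist these are all the
representations under consideration. We set
$$x=\pi/\varpi,\qquad N=a+ph,$$
so that $v(x)=1-n<0$, and we let $m_*$ be the element of $\{n-1,n\}$ that
has the parity of $N$. For $0\leq j<h$ and $i=h-1-j$, let
$$
L_j^0=(-1)^i\,\frac{i!}{j!}\,(4x)^{j-i},\qquad
b_j=4m_*(m_*-1)+4ij-i^2-j^2+h-1.
$$
In Section \ref{pade} we define numbers $L_0,\dots,L_{h-1}$. They are the
roots of an explicit determinant, and they satisfy
\begin{equation}\label{approx}
L_j/L_j^0\equiv 1+\frac{b_j}{4x}\pmod{x^{-2}}.
\end{equation}
Let
$$\Phi(L)=\prod_{j=0}^{h-1}\frac{L_j-L}{L_j+L}.$$
We have $\Phi(-L)=\Phi(L)^{-1}$, and $V_{h,-L}$ is the twist of $V_{h,L}$
by the quadratic character $\eta$ attached to $\Q_p(\varpi)$. So we can
assume that $\Phi(L)$ is integral. The characters in the following
statement are defined in Paragraph \ref{notation}.

\begin{theo*}
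Let $p\geq5$ and $h\geq1$, and suppose that $\mu=v(\Phi(L))$ is in
$[0,+\infty]$. For $0\leq m\leq n$ put
$\lambda_m=(2m-1)!!\,\Phi(L)/\pi^m$.
\begin{enumerate}
\item
If $\mu$ is an integer $m<n$ with $m\equiv N\bmod 2$, then
$$\bar V_{h,L}^{ss}\simeq
\omega_u^{(N-m)/2}\unr(\bar\lambda_m^{-1})\oplus
\omega_u^{(N+m)/2+n}\unr((-1)^m\bar\lambda_m).$$
\item
If $\mu\geq n$ and $n\equiv N\bmod2$, then
$\bar V_{h,L}^{ss}\simeq\omega_u^{(N-n)/2}\otimes
(\unr(r_1^{-1})\oplus\unr(r_2^{-1}))$,
where $r_1,r_2$ are the roots of $r^2-\bar\lambda_nr+(-1)^n$.
\item
Otherwise, let $m$ be the integer closest to $\mu$ among those with
$0\leq m\leq n$ and $m\not\equiv N\bmod2$. Then $\bar V_{h,L}$ is
irreducible, and its restriction to inertia is
$\omega_2^k\oplus\omega_2^{pk}$ with $k=(n+1)N-nm$.
\end{enumerate}
In all cases the determinant is $\omega_u^{N+n}\unr((-1)^N)$.
\end{theo*}

An irreducible reduction is determined by its determinant and its
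restriction to inertia, so the answer is complete. It depends on $\Phi(L)$
only modulo elements of valuation $>n$, and $v(x^{-2})=2n-2$. Hence for
$p\geq7$ we can simply take $L_j=L_j^0(1+b_j/4x)$. For $p=5$ the exact
$L_j$ are needed only for the value of $\bar\lambda_n$ in case (2).

The proof writes down the Frobenius of $V_{h,L}$ on an annulus, by means
of Dwork's exponential. The Hodge filtration then becomes a system of $h$
linear conditions on a pair of Laurent polynomials (Section \ref{reps}). It
is enough to know the Frobenius up to a finite precision, by a descent
argument in the manner of Bergdall and Levin \cite{BL22} (Section
\ref{frobenius}). The main point is that the linear system can be solved
with denominators that do not depend on $h$ (Section \ref{pade}). We prove
the Theorem in Section \ref{proof}. Section \ref{examples} contains
examples, and a description of the loci where the reduction is irreducible.

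\subsection{Notation}\label{notation}

Let $K=\Q_p(\varpi)$. Our coefficient field is a finite extension $E$ of
$\Q_p$ containing $\pi$ and $\varpi$, with ring of integers $\OO$, maximal
ideal $\m$ and residue field $k_E$. Reductions are considered over
$\bar\F_p$. Tensor products of $\Q_p$-vector spaces are over $\Q_p$. Note
that $v(\pi)=1$, $v(\varpi)=n$ and $v(p)=2n$. By convention $(-1)!!=1$.

Let $\omega_u$ be the reduction of the character
$\gamma\mapsto\gamma(u^{1/(p-1)})/u^{1/(p-1)}$. It is an unramified twist
of the mod $p$ cyclotomic character $\omega$, and is equal to $\omega$ if
$u=-p$. Let $\omega_2$ be the character of inertia defined in the same way
by $u^{1/(p^2-1)}$. The unramified character $\unr(c)$ sends an arithmetic
Frobenius to $c$. The cyclotomic character has Hodge-Tate weight $1$.

We put $J=\smatr0110$. A column vector of Laurent series is \emph{even} if
its first entry is an even series and its second entry is an odd series. It
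is \emph{odd} in the opposite situation. A matrix is \emph{graded} if its
first column is even and its second column is odd. Graded matrices form a
ring.

\section{Representations of simple supercuspidal type}\label{reps}

\subsection{Period rings}

Let $C$ be the completion of $\bar\Q_p$ and $C^\flat$ its tilt. For
$\sigma>0$ we define a valuation by
$$v_\sigma\Big(\sum p^k[x_k]\Big)=\min_k\big(2nk+\sigma v(x_k^\sharp)/n\big).$$
For a compact interval $I\subset(0,\infty)$, let $B_I$ be the completion of
the ring of such sums, with $k\gg-\infty$ and $(x_k)$ bounded in $C^\flat$,
for the $v_\sigma$ with $\sigma\in I$. All endpoints are taken to be
rational. We refer to \cite{FF18,KL15} and \cite[Chapter II]{FS21} for the
following facts.

The rings $B_I$ and $\Q_p(\pi)\otimes B_I$ are domains. The $B_I$ glue
along intervals. The Frobenius $\varphi$ is an isomorphism
$B_{pI}\to B_I$, and the kernel of
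$\varphi-1:B_{[\sigma,p\sigma]}\to B_{[\sigma,\sigma]}$ is $\Q_p$. If
$n\in I$, Fontaine's map $B_I\to C$ is defined. We call it evaluation at
$\infty$, and the completion of $B_I$ at this point is $\BdR$.

Choose $\varpi^\flat=(\varpi,\varpi^{1/p},\dots)$ and put
$$z=[1/\varpi^\flat]\in B_I,\qquad
Z=\varpi\otimes z,\quad \xi=\pi\otimes z\in E\otimes B_I,\qquad w=Z-1.$$
Then $v_\sigma(z)=-\sigma$, $\varphi(z)=z^p$ and $\xi=xZ$. The element
$1-Z^2=1-uz^2$ generates the kernel of evaluation at $\infty$.

Let $H\subset G_{\Q_p}$ be the stabilizer of $(\varpi^\flat)^2$, and
$H_K=H\cap G_K$. By the theory of the field of norms, $H_K$ is the absolute
Galois group of $\F_p((\varpi^\flat))$. We fix $\iota\in H\setminus H_K$,
so that $\iota(z)=-z$. The fixed field of $H$ is totally wildly ramified
over $\Q_p$. So a semi-simple representation of $G_{\Q_p}$ modulo $p$,
being tame, is determined by its restriction to $H$.

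\subsection{Dwork's exponential}

Let $\theta(X)=\exp(\pi(X-X^p))$. By \cite[\S4]{Dw62}, this series
converges and takes values congruent to $1$ for $v(X)>-(p-1)^2/p^2$, and in
particular for $v(X)\geq-n/p$. It sends the $(p-1)$-th roots of unity to
primitive $p$-th roots of unity.

We need a variant with a larger radius of convergence. Put
$g_k=-\sum_{l>k}\pi^{p^l}/p^l$ and
$$
g(z)=\exp\Big(\sum_{k\geq1}g_kz^{p^k}\Big),\qquad
\Theta(z)=\theta(z)\frac{g(z)}{g(z^p)}
=\exp\Big(\sum_{k\geq0}\frac{\xi^{p^k}}{p^k}\Big)\exp(g_1z^p).
$$
For $k\geq1$ we have $v(g_k\varpi^{-p^k})=p^k(n+1)-2n(k+1)>2n$. So $g$ is a
restricted power series in $Z$ with coefficients in $\OO$, and
$g\equiv1\bmod p$. As the Artin-Hasse exponential is integral and
$g_1/\pi^p\in p\Z_p$, we have
\begin{equation}\label{Theta}
\Theta\in\Z_p[[\xi]],\qquad \Theta\equiv e^\xi\bmod\xi^p.
\end{equation}
Changing the sign of the variable inverts each of $\theta$, $g$ and
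$\Theta$.

Let $y$ be a root of $y^p-y=1/\varpi$. By Hensel's lemma $K(y)$ contains a
root congruent to $y+k$ for each $k\in\Z$. So $K(y)/K$ is cyclic of degree
$p$, with uniformizer $1/y$ and ramification break $1$. We view $\theta(y)$
as a unit of $E\otimes K(y)$. The next lemma is a form of the classical
link between $\theta$ and Artin-Schreier characters (see \cite{Mat95}).

\begin{lemm}\label{period}
There is a character $\psi:\Gal(K(y)/K)\to E^\times$ of order $p$ such that
$\gamma(\theta(y))=\psi(\gamma)\theta(y)$. There are compatible units
$\ee\in E\otimes B_I$, for $I\subset(0,p)$, such that:
\begin{enumerate}
\item $\gamma(\ee)=\psi(\gamma)\ee$ for $\gamma\in H_K$;
\item $\varphi(\ee)=\Theta\ee$ on intervals contained in $(0,1)$;
\item $\ee=\theta(y)\exp(-\pi\otimes(z-1/\varpi))\,g^{-1}$ in
$E\otimes\BdR$.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $y^\flat\in C^\flat$ be a root of $X^p-X=1/\varpi^\flat$, and let
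$I\subset(0,n]$. The map $\delta\mapsto([y^\flat]+\delta)^p-[y^\flat]-z$ is
a contraction of the set of $\delta\in B_I$ with $v_\sigma(\delta)\geq n$
for all $\sigma\in I$. Its fixed point gives an element
$Y=[y^\flat]+\delta$ with $Y^p-Y=z$ and $v_\sigma(Y)=-\sigma/p$. The group
$H_K$ permutes transitively the $p$ choices of $y^\flat$, and the
corresponding values of $Y$ at $\infty$ differ by units. So $H_K$ surjects
onto $\Gal(K(y)/K)$, and we can assume that $Y(\infty)=y$.

We have $\theta(Y)^p=\exp(-p\xi)$. Hence $H_K$ acts on $\theta(Y)$ through
a character $\psi$ with values in $\mu_p(\Q_p(\pi))$, and it acts on
$\theta(y)$ through the same character. If $v(X)\geq-n/p$ and
$\theta(X)=1$, then $X^p=X$ by taking $p$-th powers, and so $X=0$. Thus
$\theta-1$ has a single simple zero on this disk, and $\theta$ is injective
there. So $\psi\neq1$.

The element $\varphi(\theta(Y))/\theta(z)\theta(Y)$, defined on intervals
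contained in $(0,n/p]$, has $p$-th power $1$. So it is a constant in
$\mu_p(\Q_p(\pi))$. Now $\iota(\theta(Y))$ is $\theta(Y)^{-1}$ times a
$p$-th root of unity, so $\iota$ inverts this constant, which is therefore
$1$. Hence $\ee=\theta(Y)/g$ satisfies (2) on $(0,n/p]$. The formula
$\ee=\varphi^{-1}(\Theta\ee)$ extends it to $(0,p)$, and (1) and (2)
follow. The two sides of (3) have the same $p$-th power and the same value
at $\infty$, so they are equal.
\end{proof}

\subsection{The representations $V_{h,L}$}

Choose a root $z^{1/(p-1)}$, with value $\varpi^{-1/(p-1)}$ at $\infty$.
Let $\nu:G_K\to\Z_p^\times$ be the character giving the action on
$\varpi^{-1/(p-1)}$. Let $\rho=\Ind_{G_K}^{G_{\Q_p}}(\psi\nu^{-a})$, with
coefficients in $E$, and let $d\in\rho$ be a non-zero vector on which $G_K$
acts by $\psi\nu^{-a}$. The vectors
$$d_+=\theta(y)^{-1}\,(d\otimes\varpi^{-a/(p-1)}),\qquad d_-=\iota(d_+)$$
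form a basis of $(\rho\otimes\bar\Q_p)^{G_K}$ over $E\otimes K$. Let
$1_\pm$ be the idempotent of $E\otimes K$ on which
$\varpi\otimes1=\pm1\otimes\varpi$. The $E$-lines in
$(\rho\otimes\bar\Q_p)^{G_{\Q_p}}$ are generated by the vectors
$$d_L=1_+(d_++Ld_-)+1_-(Ld_++d_-),\qquad L\in\PP^1(E),$$
with the usual convention for $L=\infty$.

We let $\varphi$ act on $\rho$ by $\varpi^{-h}$. As $\rho$ is irreducible,
the filtration with jumps $-h$ and $0$ given by $d_L$ is weakly admissible.
By \cite{CF00} we get a representation of dimension $2$ over $E$:
$$V_{h,L}=(\rho\otimes B_{\mathrm{cris}})^{\varphi=1}\cap\mathcal{F}_L,
\qquad
\mathcal{F}_L=(E\otimes\BdR)\,d_L+\rho\otimes\Fil^h\BdR.$$
The automorphism of $\rho$ that fixes $d$ and changes the sign of
$\iota(d)$ gives $V_{h,-L}\simeq V_{h,L}\otimes\eta$.

\begin{prop}
A $2$-dimensional de Rham representation of $G_{\Q_p}$ with distinct
Hodge-Tate weights, whose Weil-Deligne representation is absolutely
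irreducible of conductor $p^3$, is a twist of some $V_{h,L}$, for a
suitable choice of $\varpi$, $\pi$, $a$ and $E$.
\end{prop}

\begin{proof}
As $p$ is odd, the Weil-Deligne representation is induced from a character
$\chi$ of conductor exponent $2$ of a ramified quadratic extension
$K=\Q_p(\varpi)$. As $\pi$ runs through its conjugates, $\psi$ runs through
its non-trivial powers. So by class field theory we can choose $\pi$ such
that $\chi\psi^{-1}$ is tame. The character $\nu^2$ and the unramified
characters extend to the Weil group of $\Q_p$, so after twisting we have
$\chi=\psi\nu^{-a}$ with $a\in\{0,1\}$, up to an unramified character. A
crystalline twist then brings the weights to $\{0,h\}$ and, by weak
admissibility, the Frobenius to $\varpi^{-h}$.
\end{proof}

\subsection{Bases on an annulus}

From now on $V=V_{h,L}$. Let $n/p<\sigma<1$ and $I=[\sigma,p\sigma]$. This
interval contains $n$ and no other element of $p^\Z n$. The vector bundle
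attached to $V$ on the Fargues-Fontaine curve is the modification at
$\infty$, along the Hodge filtration, of the one attached to its
$\varphi$-module (\cite{Ber08}, \cite[Chapitre 10]{FF18}). In our situation
this means that
\begin{equation}\label{modif}
V\otimes B_I=\{f\in\rho\otimes B_I:\text{ the image of $f$ in
$\rho\otimes\BdR$ is in }\mathcal{F}_L\},
\end{equation}
compatibly with $\varphi$ and with the Galois action.

Put $e_+=\ee^{-1}(d\otimes z^{a/(p-1)})$ and $e_-=\iota(e_+)$. We use the
basis $e=(e_++e_-,\,e_+-e_-)$ of $\rho\otimes B_I$ over $E\otimes B_I$. The
group $H$ fixes its first vector and acts on the second one by $\eta$. For
a column vector $A=(A_0,A_1)^t$ we put $A_\pm=A_0\pm A_1$, so that
$eA=A_+e_++A_-e_-$. We consider the condition
\begin{equation}\label{cond}
A_-\equiv L\,e^{2xw}g^2A_+\pmod{w^h}.
\end{equation}
Finally let
$R=\frac12(\Theta+\Theta^{-1})+\frac12(\Theta-\Theta^{-1})J$.

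\begin{prop}\label{basis}
Let $F\in M_2(E[z^{\pm1}])$ be a graded matrix of determinant $(1-Z^2)^h$
whose columns satisfy \eqref{cond}. Then $f=eF$ is a basis of
$V\otimes B_I$, and on $[\sigma,\sigma]$ we have $\varphi(f)=fP$ with
$$P=\varpi^{-h}z^a(RF)^{-1}J^a\varphi(F).$$
\end{prop}

\begin{proof}
By Lemma \ref{period} (3), on the component $1_+$ the vector $d_L$ is a
unit multiple of $e_++Le^{2xw}g^2e_-$. So \eqref{cond} is the condition of
\eqref{modif} on this component. The columns of $eF$ are eigenvectors for
$\iota$, which exchanges the two components, so they lie in $V\otimes B_I$.
They generate it, because the cokernel of $F$ has the same length as
$(\rho\otimes B_I)/(V\otimes B_I)\simeq E\otimes\BdR/\Fil^h$.

By Lemma \ref{period} (2) we have
$\varphi(e_\pm)=\varpi^{-h}(\pm z)^a\Theta^{\mp1}e_\pm$. This means that
$\varphi(e)=e\,\varpi^{-h}z^aJ^aR^{-1}$, which gives the formula for $P$.
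\end{proof}

\section{Computing the reduction from a Frobenius matrix}\label{frobenius}

\subsection{Frobenius matrices}

For $\sigma>0$, let $\A_\sigma$ be the Banach algebra of series
$\sum_{k\in\Z}a_kz^k$ over $E$ such that $v(a_k)-k\sigma\to+\infty$. It has
the valuation $v_\sigma=\min_k(v(a_k)-k\sigma)$, which we extend to
matrices by taking the minimum over the entries.

\begin{defi}
A matrix $P\in\GL_2(\A_\sigma)$ is a \emph{graded Frobenius matrix at
$\sigma$} if it is graded, and $V\otimes B_{[\sigma,p\sigma]}$ has a basis
$f=(f_0,f_1)$ with $\varphi(f)=fP$ such that $H$ fixes $f_0$ and acts on
$f_1$ by $\eta$. It is an \emph{invariant Frobenius matrix at $\sigma$} if
instead its entries are series in $z^2$, and $H$ fixes $f_0$ and $f_1$.
\end{defi}

Multiplying $f_1$ by $z^{\pm1}$ takes us from one kind to the other.

\begin{rema}\label{shrink}
If $P$ and $P^{-1}$ involve only finitely many negative powers of $z$, then
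$P$ is also a Frobenius matrix at every $\sigma'<\sigma$. Indeed, the
relation $f=\varphi(f)P^{-1}$ extends the basis to $[\sigma/p,p\sigma]$,
and we can iterate.
\end{rema}

\begin{prop}\label{reduce}
Let $P$ be an invariant Frobenius matrix that lies in
$\GL_2(\OO[[z]][1/z])$. Then $V$ has an $H$-stable lattice whose reduction
is the representation attached to the \'etale $\varphi$-module over
$k_E((z^{-2}))$ with matrix $\bar P$.
\end{prop}

\begin{proof}
The equation $P\varphi(X)=X$ has a solution $X$ in
$\GL_2(\OO\otimes_{\Z_p}W(C^\flat))$, as $C^\flat$ is algebraically closed.
Extension of scalars from overconvergent Witt vectors to $W(C^\flat)$ is
fully faithful on \'etale $\varphi$-modules (\cite[Theorem 8.5.3]{KL15}).
So $X$ and $X^{-1}$ converge on $[\sigma,p\sigma]$ for $\sigma$ small
enough. By Remark \ref{shrink}, $fX$ is then a basis of
$V\otimes B_{[\sigma,p\sigma]}$ fixed by $\varphi$, hence a basis of $V$.
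An element $\gamma\in H$ acts on it by $X^{-1}\gamma(X)\in\GL_2(\OO)$, and
we reduce this formula modulo $\m$.
\end{proof}

As $z^{-2}$ reduces to $(\varpi^\flat)^2$, solving the equations gives the
following two rules.
\begin{itemize}
\item A line with $\varphi(f_0)=cz^{2k}f_0$ gives the character
$\omega_u^k\unr(c^{-1})$.
\item If $f_0,\varphi(f_0)$ is a basis and $\varphi^2(f_0)=cz^{2k}f_0$,
then inertia acts by $\omega_2^k\oplus\omega_2^{pk}$.
\end{itemize}

\subsection{Removing small terms}

The following lemma is a version, on a circle, of the row reduction used in
\cite{CDM18} and \cite[Section 4]{BL22}. A \emph{monomial} is a matrix with
one entry equal to a power of $z$ and the other entries zero.

\begin{lemm}\label{descent}
Let $P=(1+\delta)P_0$ be a Frobenius matrix at $\sigma$ with
$v_\sigma(\delta)>0$. Let $\Sigma$ be the closed span of a set of monomials
of degree $\leq0$. Assume that $P_0$, $\delta$ and these monomials are of
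the same kind as $P$ (graded, or with entries in $z^2$). Suppose that there
is $c>0$ such that
$$v_\sigma(P_0\varphi(q)P_0^{-1})\geq v_\sigma(q)+c
\quad\text{for all }q\in\Sigma.$$
Then there is a Frobenius matrix $(1+\delta')P_0$ of the same kind, such
that $v_\sigma(\delta')\geq v_\sigma(\delta)$ and no monomial of $\Sigma$
occurs in $\delta'$.
\end{lemm}

\begin{proof}
Let $q\in\Sigma$ with $v_\sigma(q)\geq v_\sigma(\delta)$. As $q$ contains
no positive power of $z$, the matrix $1+q$ is invertible on all of
$[\sigma,p\sigma]$. The Frobenius matrix in the basis $f(1+q)$ is
$(1+\delta_q)P_0$, where
$$1+\delta_q=(1+q)^{-1}(1+\delta)(1+P_0\varphi(q)P_0^{-1}).$$
Let $\mathrm{pr}$ be the projection onto $\Sigma$. The map
$q\mapsto q+\mathrm{pr}(\delta_q)$ preserves the ball
$v_\sigma(q)\geq v_\sigma(\delta)$. It increases the valuation of
differences by at least $\min(c,v_\sigma(\delta))$. We take
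$\delta'=\delta_q$ for its fixed point $q$.
\end{proof}

To check the hypothesis, we use that $\varphi$ increases the valuation of a
monomial of degree $-k$ by $2nk\sigma$.

\section{Pad\'e approximation and the Hodge filtration}\label{pade}

We now construct the matrices to which we apply Proposition \ref{basis}. We
use Pad\'e approximants of the exponential twice: at $z=0$ to simplify $R$,
and at $Z=1$ to solve \eqref{cond}. Let $\eps=a+h-1$, so that $m+\eps$ is
odd exactly when $m\equiv N\bmod2$.

\subsection{Approximation at $z=0$}

Put $d_m=(2m-1)!!$, which is a unit for $0\leq m\leq n$, and
$$\Delta_m=\diag\big((-1)^md_m\xi^{-m},\ d_m^{-1}\xi^m\big).$$

\begin{lemm}\label{ladder}
For $0\leq m\leq n$ there are graded matrices $S_m\in\SL_2(\Z_p[1/\xi])$
and $M_m\in1+\xi M_2(\Z_p[[\xi]])$ such that $S_m\equiv1\bmod1/\xi$ and
$$J^\eps RS_m=\Delta_mJ^{m+\eps}M_m.$$
Suppose that $m\geq1$ and $m+\eps$ is odd. Then the coefficient of $\xi$ in
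the lower left entry of $M_m$ is a unit, and $(1,1)S_m=(y_{m-1},y_m)$ with
$y_k\equiv1-\frac{k(k+1)}{2\xi}\bmod\xi^{-2}$.
\end{lemm}

\begin{proof}
Define column vectors by $\mathbf{y}_{-1}=(0,1)^t$, $\mathbf{y}_0=(1,0)^t$
and
$$\mathbf{y}_{k+1}=\mathbf{y}_{k-1}-(2k+1)\xi^{-1}\mathbf{y}_k.$$
Let $y_k$ be the sum of the entries of $\mathbf{y}_k$. The congruence for
$y_k$ follows by induction. So does the fact that the first entry of
$R\mathbf{y}_k$ has leading term $(-1)^kd_k\xi^{-k}$ for $k\geq0$. For
$k=-1$ its leading term is $\xi$.

The recursion is that of Lambert's continued fraction for $\tanh\xi$. It
gives
$$(\sinh\xi,\cosh\xi)\,\mathbf{y}_k
=\sum_{l\geq0}\frac{\xi^{k+1+2l}}{2^l\,l!\,(2k+2l+1)!!}.$$
By \eqref{Theta}, the second entry of $R\mathbf{y}_k$ differs from this
series by a multiple of $\xi^{p-\max(k,0)}$. So it is divisible by
$\xi^{k+1}$ for $k\leq n$, and its leading term is $\xi^{k+1}/d_{k+1}$ for
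$k<n$.

Hence $R\,(\mathbf{y}_m,\mathbf{y}_{m-1})=\Delta_mM'$ with
$M'\in1+\xi M_2(\Z_p[[\xi]])$, and the upper right entry of $M'$ begins
with $-\xi/(2m-1)$. We take
$S_m=J^\eps(\mathbf{y}_m,\mathbf{y}_{m-1})J^{m+\eps}$ and
$M_m=J^{m+\eps}M'J^{m+\eps}$.
\end{proof}

We write $S=S_{m_*}$. As $\xi=xZ$, this matrix is in $\SL_2(\OO[1/Z])$ and
is congruent to $1$ modulo $1/x$.

\subsection{Approximation at $Z=1$}

The next proposition is the reason why the answer is uniform in the weight:
its bounds do not involve $h$.

\begin{prop}\label{node}
There exist $L_0,\dots,L_{h-1}\in E$ satisfying \eqref{approx}, with the
following property. For every $L$ with $v(\Phi(L))\geq0$ there is
$\ell\in\Phi(L)(1+\m)$ such that, in each of the two cases below, there is
a graded matrix
$$X=Z^hJ^{h-1}UW$$
of determinant $(1-Z^2)^h$ for which the columns of $SX$ satisfy
\eqref{cond}.
\begin{enumerate}
\item If $\ell\neq0$:
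$$W=\matr0{\ell^{-1}}\ell0,\quad X\in1+\ell^{-1}ZM_2(\OO[Z]),\quad
U\in1+\ell^{-1}Z^{-1}M_2(\OO[Z^{-1}]).$$
\item If $v(\ell)>0$, for some $\kappa\in\OO^\times$:
$$W=\matr{\kappa Z^{-1}}0\ell{-\kappa^{-1}Z},\quad X\in1+ZM_2(\OO[Z]),\quad
U\in1+Z^{-1}M_2(\OO[Z^{-1}]).$$
\end{enumerate}
\end{prop}

The proof occupies the rest of this Section.

\subsubsection{An integral form of the condition}

For $i,j\geq0$ with $i+j=h-1$, put
$$
Q^+_j=\sum_{k=0}^j\binom jk\frac{(i+k)!}{i!}\frac{w^{j-k}}{(-2x)^k},\qquad
Q^-_j=\sum_{k=0}^i\binom ik\frac{(j+k)!}{j!}\frac{w^{i-k}}{(2x)^k},\qquad
c_j=(-1)^j\frac{i!}{j!}(2x)^{j-i}.
$$
The classical formula for the Pad\'e approximants of the exponential reads
$$Q_j^-\equiv c_je^{2xw}Q_j^+\pmod{w^h}.$$
The polynomials $Q_j^+$ and $Q_j^-$ have coefficients in $\OO$, and they
reduce to $w^j$ and $w^i$ because $1/x\in\m$. We have
$$L_j^0=(-2)^{j-i}c_j,\qquad c_{j-1}/c_j=-j(i+1)/(2x)^2.$$
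In particular $v(c_j)$ is strictly decreasing in $j$.

Given $L$, let $j$ be the smallest index with $v(L)\geq v(c_j)$, and put
$\tau=L/L_j^0\in\OO$. If there is no such index, put $j=h$ and $\tau=0$. In
both cases $i=h-1-j$. If $\tau\equiv1\bmod\m$, we regard $\tau$ as a
variable, work over $\OO'=\OO[[\tau-1]]$, and specialize at the end.
Otherwise we put $\OO'=\OO$.

In the coordinates $(A_+,A_-)$, let $\Lambda\subset\OO'[[w]]^2$ be the
$\OO'[[w]]$-module generated by
\begin{equation}\label{gens}
\Big(Q_j^+,\ \frac L{c_j}\,g^2Q_j^-\Big)\quad\text{and}\quad
\Big(\frac{c_{j-1}}L\,Q_{j-1}^+,\ g^2Q_{j-1}^-\Big).
\end{equation}
Here the first vector is replaced by $(w^h,0)$ if $j=h$, and the second one
by $(0,w^h)$ if $j=0$. Every element of $\Lambda$ satisfies \eqref{cond}.
Modulo the maximal ideal of $\OO'$ the generators become
$(w^j,(-2)^{j-i}\tau w^i)$ and $(0,w^{i+1})$. So $\OO'[[w]]^2/\Lambda$ is
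free of rank $h$ over $\OO'$, by Weierstrass division.

For a polynomial $\alpha\in\OO'[Z]$ with even part $\alpha_0$ and odd part
$\alpha_1$, we have an even vector $\alpha^+=(\alpha_0,\alpha_1)^t$ and an
odd vector $\alpha^-=(\alpha_1,\alpha_0)^t$. Let $\mathcal{K}^\pm$ be the
kernel of the map
$$\OO'[Z]_{\deg\leq h}\longrightarrow\OO'[[w]]^2/\Lambda,\qquad
\alpha\longmapsto S\alpha^\pm.$$

\begin{lemm}\label{kernel}
The module $\mathcal{K}^\pm$ is free of rank $1$, and its formation
commutes with base change. Modulo the maximal ideal it is generated by
$(Z-1)^j(Z+1)^i\big((1\mp\tau)Z+1\pm\tau\big)$.
\end{lemm}

\begin{proof}
Modulo the maximal ideal $S=1$, and the coordinates of $\alpha^\pm$ are
$(\alpha(Z),\pm\alpha(-Z))$. If $j=h$ the condition is that $w^h$ divides
$\alpha$. If $j<h$, an element of the kernel is of the form
$(Z-1)^j(Z+1)^i(sZ+t)$. Comparing the coefficients of $w^j$ in $\alpha(Z)$
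and of $w^i$ in $\alpha(-Z)$, we find that the remaining condition is
$\pm(t-s)=\tau(t+s)$. So the reduced map has a kernel of dimension $1$,
with the stated generator. It is therefore surjective, and so is the map
itself. The lemma follows.
\end{proof}

Suppose that $\tau\not\equiv-1$. By the lemma, $\mathcal{K}^+$ has a
generator $\alpha$ with $\alpha(0)=1$, and $\mathcal{K}^-$ has a generator
$\beta$ that is monic of degree $h$. We define $\ell$ to be the coefficient
of $Z^h$ in $\alpha$. Reducing modulo $\m$ alone, the same computation
gives
\begin{equation}\label{ell}
\ell\equiv(-1)^j\frac{1-\tau}{1+\tau}\pmod{\m\OO'}.
\end{equation}

\subsubsection{The numbers $L_j$}

When $\OO'=\OO[[\tau-1]]$, formula \eqref{ell} and Weierstrass preparation
show that
\begin{equation}\label{ellzero}
\ell=(-1)^j\frac{\tau_j-\tau}{\tau_j+\tau}\cdot\ell_1,\qquad
\tau_j\in1+\m,\quad\ell_1\in1+\m\OO'.
\end{equation}
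We define $L_j=\tau_jL_j^0$.

\begin{rema}
Condition \eqref{cond} for $S\alpha^+$, with $\alpha$ of degree $<h$, is a
square linear system of size $h$. Its determinant is a polynomial in $L$ of
degree at most $h$, which is non-zero at $L=0$ and vanishes at each $L_j$.
So the $L_j$ are the roots of this determinant.
\end{rema}

\begin{lemm}\label{firstorder}
The numbers $L_j$ satisfy \eqref{approx}.
\end{lemm}

\begin{proof}
By \eqref{ellzero} it is enough to show that $\ell\equiv0\bmod x^{-2}$ at
$\tau=1+b_j/4x$. We specialize to this value and compute modulo $x^{-2}$.
Then $g=1$, $c_{j-1}/L=0$, and
$$Q_j^+=w^j-\frac{j(i+1)}{2x}w^{j-1},\qquad
Q_j^-=w^i+\frac{i(j+1)}{2x}w^{i-1}.$$
The second generator in \eqref{gens} is $(0,(w-w_0)Q_j^-)$, with
$w_0=(i-j)/2x$.

Put $r=m_*(m_*-1)/2x$. By Lemma \ref{ladder}, for a polynomial
$\tilde\alpha$ the coordinate $A_+$ of $S\tilde\alpha^+$ is
$$y_{m_*-1}\tilde\alpha_0+y_{m_*}\tilde\alpha_1
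=\Big(1-\frac rZ\Big)\Big(\tilde\alpha-\frac{m_*}{x}\,
\frac{\tilde\alpha_1}Z\Big).$$
The second factor defines an automorphism of the module of polynomials of
degree $<h$. Note that $Z\mapsto-Z$ sends $w$ to $-2-w$. So there is
$\tilde\alpha$ of degree $<h$, non-zero modulo $\m$, for which
$$A_+=(1-r/Z)\,Q_j^+(w)\,Q_j^-(-2-w),\qquad
A_-=(1+r/Z)\,Q_j^+(-2-w)\,Q_j^-(w).$$
This vector is in $\Lambda$ as soon as
$(1+r/Z)Q_j^+(-2-w)-(-2)^{j-i}\tau(1-r/Z)Q_j^-(-2-w)$ vanishes at $w=w_0$.
That is the case when
$$\tau=1+2r+\frac{(j-i)w_0}2+\frac{j(i+1)+i(j+1)}{4x},$$
and the right-hand side is $1+b_j/4x$. By Lemma \ref{kernel},
$\tilde\alpha$ is a unit multiple of $\alpha$ modulo $x^{-2}$. As it has
degree $<h$, we get $\ell\equiv0$.
\end{proof}

\subsubsection{Proof of Proposition \ref{node}}

In the product defining $\Phi(L)$, the factors of index $<j$ are congruent
to $-1$ and those of index $>j$ are congruent to $1$. If $j<h$, the factor
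of index $j$ is $(\tau_j-\tau)/(\tau_j+\tau)$. So $v(\Phi(L))\geq0$ means
that $\tau\not\equiv-1$, and then $\ell\in\Phi(L)(1+\m)$ by \eqref{ell} and
\eqref{ellzero}.

The determinant of $(\alpha^+,\beta^-)$ is an even polynomial of degree at
most $2h$. It is divisible by $w^h$, because the columns of
$S(\alpha^+,\beta^-)$ satisfy \eqref{cond}. So it is equal to
$\beta(0)(1-Z^2)^h$. On the other hand
$$J^{h-1}(\alpha^+,\beta^-)=Z^h\matr01\ell0+\text{terms of lower degree}.$$
Comparing leading coefficients gives $\beta(0)=\ell$. So for (1) we can
take $X=(\alpha^+,\ell^{-1}\beta^-)$.

For (2) we have $\tau\equiv1$, and we work over $\OO[[\tau-1]]$. Let
$\kappa$ be the coefficient of $Z^{h-1}$ in $\alpha$. It is a unit by Lemma
\ref{kernel}. Modulo $\ell$ the polynomial $Z\alpha$ has degree $h$, and
$(Z\alpha)^-=Z\alpha^+$. So Lemma \ref{kernel} gives
$Z\alpha\equiv\kappa\beta\bmod\ell$. Hence
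$$\beta'=(\beta-\kappa^{-1}Z\alpha)/\ell$$
has integral coefficients. It has constant term $1$, leading term
$-\kappa^{-1}Z^{h+1}$, and no term in $Z^h$. We take
$X=(\alpha^+,\beta'^-)$, which has determinant $(1-Z^2)^h$. We have
$$Z^{-h}J^{h-1}X-W=\matr{O(Z^{-3})}{O(Z^{-2})}{O(Z^{-2})}{O(Z^{-1})},\qquad
W^{-1}=\matr{\kappa^{-1}Z}0\ell{-\kappa Z^{-1}},$$
with integral coefficients. The product of these two matrices is $U-1$, so
$U$ has the required form. \qed

\section{Proof of the Theorem}\label{proof}

Let $\ell$ be as in Proposition \ref{node}, so that $v(\ell)=\mu$. In each
case we choose an integer $m$ and put $\lambda=d_m\ell/\pi^m$. Then
$v(\lambda)=\mu-m$, and $\bar\lambda=\bar\lambda_m$ when $\lambda$ is
integral.

We take $\sigma<1$ close to $1$. For a matrix $Q$ we write $Q\succeq c$ if
$\liminf_{\sigma\to1}v_\sigma(Q)\geq c$. Thus
$$\xi^{\pm1}\succeq0,\qquad Z\succeq n-1,\qquad
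\varphi(Z)^{\pm1}\succeq\mp(n+1),\qquad\varphi(\xi)^{-1}\succeq2n.$$
The matrices $S_m$, $\Delta_m$, $M_m$ and their inverses are $\succeq0$.
We put $S'=J^{h-1}\varphi(S)J^{h-1}$, so that $S'-1\succeq2n$.

\subsection{The case $\mu<n-1$}

If $\mu$ is an integer with the parity of $N$, let $m=\mu$. Otherwise let
$m$ be as in part (3) of the Theorem. In both cases $|\mu-m|<1$.

Take $X$ as in Proposition \ref{node} (1), put $T=S^{-1}S_m$, and apply
Proposition \ref{basis} to $F=SXT$. By Lemma \ref{ladder} we get
$$P=z^N(T^{-1}XT)^{-1}M_m^{-1}J^{m+\eps}\Delta_m^{-1}\,S'\varphi(U)\,
W\varphi(T).$$
We have $v_\sigma(M_m-1)>0$, and
$$X-1\succeq n-1-\mu,\qquad\varphi(U)-1\succeq n+1-\mu,\qquad
W\varphi(T)W^{-1}-1\succeq2n-2\mu.$$
These three numbers are positive. So for $\sigma$ close to $1$ we have
$P=(1+\delta)P_0$ with $v_\sigma(\delta)>0$ and
$$P_0=z^NJ^{m+\eps}\Delta_m^{-1}W
=z^NJ^{m+\eps}\matr0{(-1)^m\lambda^{-1}z^m}{\lambda z^{-m}}0.$$

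As $\sigma\to1$, the sum $v_\sigma(P_0)+v_\sigma(P_0^{-1})$ tends to
$-2\mu>-2n$. So Lemma \ref{descent} applies, with $\Sigma$ spanned by all
graded monomials of negative degree. We can therefore assume that $\delta$
is a graded power series with $v_\sigma(\delta)>0$. Its coefficients are
then in $\m$, and those of its off-diagonal entries have valuation
$>\sigma$. The same holds for $(1+\delta)^{-1}-1$. We choose
$\sigma>|\mu-m|$.

Suppose that $m\equiv N\bmod2$. Then $\lambda$ is a unit and $P_0$ is
diagonal. In the invariant basis $(f_0,zf_1)$ the Frobenius matrix reduces
to
$$\diag\big(\bar\lambda z^{N-m},\ (-1)^m\bar\lambda^{-1}z^{N+m+2n}\big),$$
and Proposition \ref{reduce} gives part (1).

Suppose that $m\not\equiv N\bmod2$. We use the invariant basis
$(f_0,\lambda zf_1)$. As $|v(\lambda)|<\sigma$, the factor $1+\delta$
remains integral and congruent to $1$. The reduction is
$$\matr0{(-1)^mz^{N+m+p}}{z^{N-m-1}}0.$$
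So $\varphi^2(f_0)=\pm z^{2k}f_0$ with $k=(n+1)N-nm$, as in part (3).

\subsection{A normal form when $\mu\geq n-1$}

We now take $m=m_*$, so that $m+\eps$ is odd. Put $s=\pi z^2$.

\begin{lemm}\label{normal}
There is an invariant Frobenius matrix of the form
$$z^{N-m}\,G\,C,\qquad C=\matr\lambda1{(-1)^{m+1}z^{2m-2n}}0,\qquad
G\in\GL_2(\OO[[s]]).$$
Modulo $\m\OO[[s]]$ we have $G\equiv\smatr1c01$ with $c\in\OO$ if $m=n-1$,
and $G\equiv\smatr10{cs}1$ with $c\in\OO^\times$ if $m=n$.
\end{lemm}

\begin{proof}
Take $X$ as in Proposition \ref{node} (2), and $F=SX$. Put
$M=X^{-1}M_m^{-1}$. As $Z=\xi/x$, this graded matrix is in
$1+\xi M_2(\OO[[\xi]])$, and it is congruent to $M_m^{-1}$ modulo
$\m\OO[[\xi]]$. We have
$$P=z^NMJ\Delta_m^{-1}S'\varphi(U)\varphi(W)=(1+\delta)P_0,\qquad
P_0=z^NMJ\Delta_m^{-1}\varphi(W),$$
with $\delta\succeq n+1\geq3$.

Let $\Sigma$ be spanned by the graded monomials of negative degree other
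than $\smatr00{z^{-1}}0$. We check the hypothesis of Lemma \ref{descent} in
the limit $\sigma\to1$. On monomials of degree $\leq-2$, the Frobenius
gains at least $4n$ and conjugation by $P_0$ loses at most $2(n+1)<4n$. On
$\smatr0{z^{-1}}00$ the Frobenius gains $2n$ and conjugation loses nothing,
because the first column of $\varphi(W)$ and the second row of
$\varphi(W)^{-1}$ are $\succeq0$. So for some $\sigma\in(1/2,1)$ we can
assume that $v_\sigma(\delta)\geq5/2$ and that no monomial of $\Sigma$
occurs in $\delta$.

Put $b=-d_m\varpi/(\kappa\pi^m)$, which has valuation $n-m$. Then
$$J\Delta_m^{-1}\varphi(W)=
\matr{\lambda z^{-m}}{bz^{p-m}}{(-1)^{m+1}b^{-1}z^{m-p}}0.$$
We change the basis by $\Gamma=\diag(b,z^{-1})$. This gives an invariant
Frobenius matrix $z^{N-m}GC$ with $G=\Gamma^{-1}(1+\delta)M\Gamma$.

Conjugation by $\Gamma$ divides the upper right entry by $bz$ and
multiplies the lower left entry by $bz$. So $\Gamma^{-1}\delta\Gamma$ is a
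power series in $z^2$. Its coefficient of $z^{2k}$ has valuation at least
$5/2+(2k-1)\sigma>k+1$, hence $\Gamma^{-1}\delta\Gamma$ is in
$\pi M_2(\OO[[s]])$. The assertions on $G$ now follow from the identities
$\xi^2=\pi s$, $\xi/z=\pi$ and $\xi z=s$. When $m=n$, the number $c$ is a
unit by Lemma \ref{ladder}.
\end{proof}

\subsection{The remaining cases}

\subsubsection{The case $m_*=n-1$}

Here $\lambda$ is integral, and Proposition \ref{reduce} applies to the
matrix of Lemma \ref{normal}. Put $t=z^{-2}$. Up to the factor $z^{N-m}$,
which is a twist by $\omega_u^{(N-m)/2}$, the reduction is
$$\bar G\,\bar C=\matr1{\bar c}01\matr{\bar\lambda}1{(-1)^{m+1}t}0.$$

Suppose that $\mu=n-1$, so that $\bar\lambda\neq0$. The iterates of
$(1,0)^t$ under $\bar\lambda^{-1}\bar G\bar C\varphi$ converge $t$-adically
to an eigenvector with eigenvalue $\bar\lambda$. On the quotient, $\varphi$
acts in a suitable basis by $(-1)^mt/\bar\lambda$. So the two characters
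are $\omega_u^{(N-m)/2}\unr(\bar\lambda^{-1})$ and
$\omega_u^{(N-m)/2-1}\unr((-1)^m\bar\lambda)$. This is part (1), as
$m+n=p-2$.

Suppose that $\mu>n-1$, so that $\bar\lambda=0$. Let
$\Psi(Q)=\bar C\varphi(Q)\bar C^{-1}$. The matrices $\Psi^k(\bar G)$ are
alternately upper and lower unipotent. Their off-diagonal entries are
multiples of $1,t,t^{p-1},\dots$, which tend to $0$. So the product
$Q=\bar G\,\Psi(\bar G)\Psi^2(\bar G)\cdots$ converges, and
$Q^{-1}\bar G\bar C\varphi(Q)=\bar C$. Hence inertia acts by
$\omega_2^k\oplus\omega_2^{pk}$, with
$$k=(n+1)(N-n+1)-1=(n+1)N-n^2.$$
This is part (3), in which the relevant integer is $n$.

\subsubsection{The case $m_*=n$ and $\mu\geq n$}

Again $\lambda$ is integral. As a series in $z$, the matrix $G$ is
congruent to $1$. So the reduction is $z^{N-n}\bar C$, where $\bar C$ is
constant with characteristic polynomial $r^2-\bar\lambda r+(-1)^n$. This
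gives part (2).

\subsubsection{The case $m_*=n$ and $n-1\leq\mu<n$}

Now $-1\leq v(\lambda)<0$, and we need a second descent. Write
$$C=C_1DC_2,\qquad C_1=\matr10{(-1)^{n+1}/\lambda}1,\quad
D=\matr\lambda00{(-1)^n/\lambda},\quad C_2=\matr1{1/\lambda}01.$$
After the constant change of basis $C_2^{-1}$, the Frobenius matrix is
$z^{N-n}G'D$ with $G'=C_2GC_1$. We still have $G'\equiv\smatr10{cs}1$
modulo $\m\OO[[s]]$.

By Remark \ref{shrink} we can take $\sigma<1/2$ close to $1/2$. Then
$v_\sigma(s)$ is positive and tends to $0$, while
$v_\sigma(\varphi(s)^{-1})$ tends to $2n\geq4$. We change the basis by
$Q=\smatr1{1/(cs)}01$. We have
$$Q^{-1}\matr10{cs}1=\matr10{-cs}1\matr0{-1/(cs)}{cs}0,$$
and $v_\sigma(D\varphi(Q)D^{-1}-1)$ tends to $2n+2v(\lambda)>0$. So the new
Frobenius matrix is $(1+\delta)P_0$, with $v_\sigma(\delta)>0$ and
$$P_0=z^{N-n}\matr0{(-1)^{n+1}/(\lambda cs)}{\lambda cs}0.$$

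Let $\Sigma$ be spanned by the monomials of negative even degree and by
$\smatr0010$. We check the hypothesis of Lemma \ref{descent} in the limit
$\sigma\to1/2$. On monomials of negative degree the Frobenius gains at
least $2n$, and conjugation by $P_0$ loses at most $-2v(\lambda)\leq2$. On
$\smatr0010$, conjugation by $P_0$ gains $-2v(\lambda)>0$. So we can assume
that $\delta$ is a power series in $z^2$ whose lower left entry has no
constant term. The coefficients of this entry then have valuation
$>2\sigma$.

Choose $\sigma$ such that $2\sigma>v(\lambda\pi)$, which is possible as
$0\leq v(\lambda\pi)<1$. In the basis $(f_0,\lambda\pi f_1)$ the factor
$1+\delta$ is integral and congruent to $1$. The reduction is
anti-diagonal, with entries $z^{N-n-2}$ (upper right) and $z^{N-n+2}$
(lower left) up to non-zero constants. So inertia acts by
$\omega_2^k\oplus\omega_2^{pk}$, with
$$k=(n+1)(N-n)+2n=(n+1)N-n(n-1).$$
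This is part (3), in which the relevant integer is $n-1$.

\subsubsection{End of the proof}

In part (3) the integer $N-m$ is odd, so
\begin{equation}\label{kmod}
k=(n+1)(N-m)+m\equiv n+1+m\pmod{p+1}.
\end{equation}
As $0\leq m\leq n$, this is not zero, and the reduction is irreducible.
Finally, $\det V_{h,L}$ does not depend on $L$. So its reduction can be
read off from part (1), which applies to $L=0$ if $N$ is even and to
$L=L_0(1+\pi)$ if $N$ is odd. \qed

\section{Examples}\label{examples}

\subsection{The loci of irreducible reduction}

On the disk $v(L/L_j-1)>0$ we have $v(\Phi(L))=v(L/L_j-1)$, and $\Phi(L)$
is a unit outside these disks and their opposites. So the Theorem makes the
open sets of \cite{Roz20,CDN23} explicit for our types.

\begin{coro}
Let $0\leq m\leq n$ with $m\not\equiv N\bmod2$, and let $\bar\rho_m$ be the
representation in part (3) of the Theorem. The set of
$L\in\PP^1(\bar\Q_p)$ such that $\bar V_{h,L}\simeq\bar\rho_m$ is:
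\begin{enumerate}
\item for $m=0$, the complement of the $2h$ disjoint closed disks
$v(L/L_j\pm1)\geq1$;
\item for $0<m<n$, the union of the $h$ annuli $m-1<v(L/L_j-1)<m+1$;
\item for $m=n$, the union of the $h$ disks $v(L/L_j-1)>n-1$.
\end{enumerate}
\end{coro}

\begin{proof}
By \eqref{kmod}, representations $\bar\rho_m$ with different values of $m$
are not twists of each other. Moreover
$\bar\rho_m\otimes\eta\simeq\bar\rho_m$ if and only if
$k\equiv n+1\bmod p+1$, that is, $m=0$. We conclude by applying the Theorem
to $L$ and to $-L$.
\end{proof}

\subsection{Examples for $p=7$}

We take $p=7$, $a=0$ and $\varpi=\pi^3$. Then $u=-7$, $\omega_u=\omega$ and
$x=\pi^{-2}$. In the tables, $I(k)$ is the irreducible representation with
inertia $\omega_2^k\oplus\omega_2^{7k}$ and with the determinant given by
the Theorem. For $v(\Phi)<0$, replace $\Phi$ by $1/\Phi$ and twist by
$\omega^3$.

For $h=2$ we can take $L_0=-\frac{\pi^2}4(1+2\pi^2)$ and
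$L_1=\frac4{\pi^2}(1+2\pi^2)$.

\medskip\noindent
\begin{tabular}{|c|c|c|}
\hline
$\mu=v(\Phi)$ & $\bar V_{2,L}^{ss}$ & $\lambda$\\
\hline
$\mu=0$ & $\omega\unr(\bar\lambda^{-1})\oplus\omega^4\unr(\bar\lambda)$ & $\Phi$\\
\hline
$0<\mu<2$ & $I(5)$ & \\
\hline
$\mu=2$ & $\unr(\bar\lambda^{-1})\oplus\omega^5\unr(\bar\lambda)$ & $3\Phi/\pi^2$\\
\hline
$\mu>2$ & $I(47)$ & \\
\hline
\end{tabular}

\medskip
For $h=3$ we can take $L_0=\frac{\pi^4}8(1+2\pi^2)$, $L_1=-1$ and
$L_2=\frac8{\pi^4}(1+2\pi^2)$.

\medskip\noindent
\begin{tabular}{|c|c|c|}
\hline
$\mu=v(\Phi)$ & $\bar V_{3,L}^{ss}$ & $\lambda$\\
\hline
$0\leq\mu<1$ & $I(36)$ & \\
\hline
$\mu=1$ & $\omega^4\unr(\bar\lambda^{-1})\oplus\omega^2\unr(-\bar\lambda)$ & $\Phi/\pi$\\
\hline
$1<\mu<3$ & $I(30)$ & \\
\hline
$\mu\geq3$ & $\omega^3\unr(r^{-1})\oplus\omega^3\unr(-r)$, where $r-r^{-1}=\bar\lambda$ & $\Phi/\pi^3$\\
\hline
\end{tabular}

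\end{document}
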